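# Exact diffusive scaling of coherence in random circuits with conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a charge-conserving random circuit generates coherence. For the spin-½ $U(1)$-symmetric Haar brick-wall circuit on $L$ sites, started from the Néel state, we prove that the participation entropy at every depth $t$ falls short of saturation by an amount of order $L/\sqrt t$, up to an additive constant. At depth $t=\tau L^2$ this deficit converges, on average and for typical circuits, to $-\frac12\sum_{m\ge1}\log_2(1-e^{-2\pi^2m^2\tau})$. The saturation time is therefore asymptotically an explicit multiple of $L^2$. We also obtain the limiting distribution of the output probabilities and a Fredholm determinant for the diagonal entropy of a macroscopic subsystem. The same laws hold in the dimer fragment of a charge- and dipole-conserving circuit. The proofs rest on a Nash-type inequality for the exact two-replica dynamics.

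## I. Introduction

The participation entropy measures how widely a state is spread over the computational basis, and hence how much coherence it carries [1]. In random circuits without symmetry it saturates at a depth logarithmic in the system size [2,3]. A conserved charge introduces diffusive modes [4,5], which delay saturation.

Aditya, Tirrito, Sierant and Turkeshi [6] studied this delay numerically. They found that the entropy deficit decays first as $t^{-\beta_p}$ and then exponentially, on a timescale $L^{\alpha_p}$. Their fits gave $(\beta_p,\alpha_p)\simeq(1.04,1.95)$ for the spin-½ $U(1)$ circuit and $(1.91,1.47)$ for a dipole-conserving circuit. Liu, Zhou and Chen [7] later proposed that the deficit behaves as $Lt^{-1/2}$ before the exponential regime, based on simulations and on a cluster expansion truncated at pair correlations. On the rigorous side, Yada [8] proved that the second-moment operator of the $U(1)$ chain has a gap of order $L^{-2}$, as conjectured in Ref. [9]. Because the Hilbert space is exponentially large, this gap guarantees saturation only at depth $O(L^3)$.

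The circuit-averaged output distribution is that of a classical exclusion process, but it does not determine the participation entropy. One needs two replicas. These interact, and their transfer matrix has entries of both signs. In this work we control the two-replica dynamics directly for qubits.

*Summary of results.* We prove the $Lt^{-1/2}$ law with bounds uniform in size and depth, so the asymptotic exponent is $\beta_p=1/2$. We then compute the full crossover to equilibrium and show that it is self-averaging. This fixes the saturation time, including its prefactor, at every tolerance. We also find the limiting distribution of the output probabilities, all Rényi participation entropies of index at most two, and the diagonal entropy of macroscopic subsystems. Finally, we show that the dipole-conserving circuit of Ref. [6] has the same scaling functions.

*Outline.* Section II defines the observables, and Sec. III the models and the method. Sections IV and V state the results for the two circuits. Section VI lists open questions. The proofs are in Appendices A–E.

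## II. Coherence measures and quantities of interest

Let $L$ be even. Let $\Omega$ be the set of $x\in\{\pm1\}^L$ with $\sum_i x_i=0$, let $D=|\Omega|$, and let $\pi$ be the uniform distribution on $\Omega$. For a state in this sector, put $p_x=|\langle x|\Psi\rangle|^2$ and

$$
S_k^{\rm PE}=\frac{1}{1-k}\log_2\sum_xp_x^k,\qquad p_{\rm col}=\sum_xp_x^2,\qquad S_d=S_2^{\rm PE}.
$$

The limit $k\to1$ is the relative entropy of coherence of the pure state. A Haar-random state in the sector has mean collision probability $2/(D+1)$. Writing $\mathbb E$ for the circuit average, we define the deficit of one circuit and its annealed version by

$$
\Delta S_d=\log_2\frac{(D+1)\,p_{\rm col}}2,\qquad \Delta S_d^{\rm ann}=\log_2\frac{(D+1)\,\mathbb E\,p_{\rm col}}2 .
$$

For a subsystem $A=\{1,\dots,L_A\}$, the diagonal purity $P_{A,\rm diag}$ is the collision probability of the marginal of $p$ on $A$. Its Haar mean is [6]

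$$
P^{\rm Haar}_{A,\rm diag}=\frac{\mathcal N_A}{D(D+1)},\qquad \mathcal N_A=D+\sum_{x_A}d(x_A)^2,
$$

where $d(x_A)$ counts the completions of $x_A$ to an element of $\Omega$. The local deficit is $\Delta S^{\rm ann}_{d,A}=\log_2(\mathbb EP_{A,\rm diag}/P^{\rm Haar}_{A,\rm diag})$.

## III. Methods and models

### A. $U(1)$-symmetric random circuits

We use the model of Ref. [6]. The chain is open and starts in $|{+1},{-1},\dots,{+1},{-1}\rangle$. Odd layers act on the bonds $(2i-1,2i)$, even layers act on $(2i,2i+1)$, and $t$ counts layers. The gates are independent and Haar distributed among the two-qubit unitaries that commute with $Z_i+Z_{i+1}$.

### B. Charge- and dipole-conserving random circuits

In the second model of Ref. [6], $L$ is a multiple of four, the chain is open, and the initial state is $|{+1},{-1},{-1},{+1}\rangle^{\otimes L/4}$. One period has four layers. Layer $r$ acts on the four-site blocks whose first site is congruent to $r$ modulo four. All gates are independent and Haar distributed subject to conservation of $\sum_iZ_i$ and $\sum_i iZ_i$.

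### C. Replica method

Let $\rho_u=\mathbb E\,(|\Psi(u)\rangle\langle\Psi(u)|)^{\otimes2}$, and let $\mathbb F$ exchange the replicas. We also represent the observable as a state:

$$
\lambda_0=\frac{\Lambda_A(1+\mathbb F)}{\mathcal N_A},\qquad \Lambda_A=\sum_{x,y\in\Omega:\ x_A=y_A}|x,y\rangle\langle x,y| .
$$

Let $\lambda_u$ be its image under the last $u$ averaged layers, taken in reverse order. Each averaged layer is self-adjoint, and $\mathbb F\rho_u=\rho_u$. For $t=t_1+t_2$ this gives

$$
\frac{\mathbb EP_{A,\rm diag}(t)}{P^{\rm Haar}_{A,\rm diag}}=\frac{D(D+1)}2\,\operatorname{tr}(\lambda_{t_2}\rho_{t_1}).\tag{1}
$$

Taking $L_A=L$ gives the global quantity. The main estimate is that $R_u=\ln(D^2\operatorname{tr}\omega_u^2)$, for both $\omega=\rho$ and $\omega=\lambda$, obeys

$$
R_u\le C\ell^2(R_{u-1}-R_u)+CL/\ell\qquad(u\ge2,\ 1\le\ell\le L).\tag{2}
$$

As in Nash's heat-kernel argument [10], choosing $\ell$ of order $\sqrt u$ turns this into a decay bound. At depths of order $L^2$, that bound reduces Eq. (1) to an integral over the long-wavelength charge modes.

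## IV. Coherence spreading in $U(1)$-symmetric circuits

### A. Global dynamics

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all even $L$ and all $t\ge1$,

$$
c\,\frac L{\sqrt t}-C\ \le\ \mathbb E\,\Delta S_d(t)\ \le\ \Delta S_d^{\rm ann}(t)\ \le\ C\,\frac L{\sqrt t}+C .
$$

In particular, the deficit per site is of order $t^{-1/2}$ in the thermodynamic limit. To describe the crossover, put $q_m=e^{-\pi^2m^2\tau}$ and

$$
\Phi(\tau)=-\frac12\sum_{m\ge1}\log_2(1-q_m^2),\qquad
f_\tau(\xi)=\prod_{m\ge1}\frac{1}{\sqrt{1-q_m}}\exp\Big[-\frac{q_m\xi_m^2}{2(1-q_m)}\Big].\tag{3}
$$

**Theorem 2.** Let $L\to\infty$ with $t/L^2\to\tau\in(0,\infty)$.

1. $\Delta S_d^{\rm ann}(t)\to\Phi(\tau)$ and $\mathbb E\,|\Delta S_d(t)-\Phi(\tau)|\to0$.
2. The empirical distribution of the numbers $Dp_x$, $x\in\Omega$, converges weakly in probability to the law of $Wf_\tau(\xi)$. Here $W$ is exponential with mean one, the $\xi_m$ are standard Gaussians, and all are independent.
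3. For $0<k\le2$, with $k=1$ understood as a limit, the following convergence holds in probability:

$$
\log_2D-\frac{\log_2\Gamma(k+1)}{k-1}-S_k^{\rm PE}(t)\ \longrightarrow\ -\frac12\sum_{m\ge1}\Big[\log_2(1-q_m)+\frac{\log_2(1+(k-1)q_m)}{k-1}\Big].
$$

The Néel state has no long-wavelength charge fluctuations. By depth $\tau L^2$, the $m$th cosine mode has acquired a fraction $1-q_m$ of its equilibrium variance. The function $f_\tau$ is the resulting density relative to equilibrium, and $W$ is the usual Porter–Thomas factor.

**Corollary.** Fix $\epsilon>0$, and let $t_\epsilon$ be the first depth at which $\mathbb E\Delta S_d\le\epsilon$. Then $t_\epsilon/L^2\to\Phi^{-1}(\epsilon)$. The same holds for $\Delta S_d^{\rm ann}$.

*Proof.* Theorem 1 bounds $t_\epsilon/L^2$ away from zero. Theorem 2 holds along every sequence, so its convergence is locally uniform in $\tau$. Finally, $\Phi$ decreases continuously and strictly from $\infty$ to $0$. ∎

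The two regimes seen in Ref. [6] are the two ends of $\Phi$:

$$
\Phi(\tau)\ln2=\frac{\zeta(3/2)}{4\sqrt{2\pi\tau}}+\frac14\ln\frac\tau2+o(1)\quad(\tau\to0),\qquad \Phi(\tau)\sim\frac{e^{-2\pi^2\tau}}{2\ln2}\quad(\tau\to\infty).\tag{4}
$$

The first formula follows from the poles at $s=1/2$ and $s=0$ of the Mellin transform $\frac12\Gamma(s)\zeta(s+1)\zeta(2s)(2\pi^2)^{-s}$. The second gives the decay time $L^2/(2\pi^2)$.

Because of the logarithm in Eq. (4), the effective exponent $-d\ln\Phi/d\ln\tau$ approaches $1/2$ slowly. It is close to one at $\tau=0.02$, which may explain the fitted value $1.04$.

### B. Local dynamics

Let $G_{a,\tau}$ be the integral operator on $L^2[0,a]$ with kernel

$$
G_\tau(v,v')=1+2\sum_{m\ge1}q_m\cos(\pi mv)\cos(\pi mv').
$$

**Theorem 3.** If $L\to\infty$, $L_A/L\to a\in(0,1)$ and $t/L^2\to\tau\in(0,\infty)$, then

$$
\Delta S^{\rm ann}_{d,A}(t)\longrightarrow-\frac12\log_2\frac{\det(1-G_{a,\tau}^2)}{1-a^2}.
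$$

As $a\to0$, the limit is asymptotic to $a^2[G_\tau(0,0)^2-1]/(2\ln2)$. Since $G_\tau(0,0)\sim(\pi\tau)^{-1/2}$ at small $\tau$, this becomes $L_A^2/(2\pi t\ln2)$. A small subsystem therefore has exponent one, in agreement with the local estimate of Ref. [6], although the global exponent is one half.

## V. Coherence spreading in charge- and dipole-conserving circuits

The dynamics of Sec. III B stays in the fragment spanned by strings of the dimers $|{+1},{-1}\rangle$ and $|{-1},{+1}\rangle$ with equal numbers of each [6]. We measure deficits from the Haar values of this fragment, whose dimension is $\binom{L/2}{L/4}$.

**Theorem 4.** After $t$ periods, Theorems 1–3 and the Corollary hold with $(L,t,L_A)$ replaced by $(L/2,\,2t,\,\lceil L_A/2\rceil)$. In particular, the global scaling function is $\Phi(8t/L^2)$.

The asymptotic exponents are again $\beta_p=1/2$ and $\alpha_p=2$. This confirms the drift towards diffusive timescales anticipated in Ref. [6]. For a subsystem occupying a small fixed fraction of the chain, the local power law is $t^{-1}$. This differs from the $t^{-3/2}$ law proposed there for a subsystem of a few sites.

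## VI. Summary and outlook

For both qubit circuits we have determined the order of the global coherence deficit up to the diffusive time, and its exact value on that timescale. Saturation occurs at an explicit multiple of $L^2$, with no logarithmic factor.

Several questions remain open. The amplitude in Eq. (4) is established by taking the diffusive limit first and then $\tau\to0$. If the thermodynamic limit is taken first, we obtain it only up to constants. Our local result assumes $L_A\propto L$ and does not address the peak of the subsystem coherence. We have also not treated spin-1 circuits or Hamiltonian dynamics.

## Appendix A: The two-replica dynamics

Below, $H(\cdot)$ and $H(\cdot\|\cdot)$ denote entropy and relative entropy, classical or quantum, with natural logarithms. An unmarked norm is Euclidean or Hilbert–Schmidt. Constants may change from line to line. They may depend on $a$, and in Appendix D also on $\tau$ and on fixed test functions. Primed operators act on the second replica.

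### 1. Local structure

The operators commuting with every $s_i=(Z_i+Z_i')/2$ form an algebra $\mathcal A$. It has an orthonormal basis of words $w$ in six one-site letters [5,6]. For $\sigma=\pm1$ and $\bar\sigma=-\sigma$, we call these

$$
\text{blank: }|\sigma\sigma\rangle\langle\sigma\sigma|,\qquad
\text{direct: }|\sigma\bar\sigma\rangle\langle\sigma\bar\sigma|,\qquad
\text{crossed: }|\sigma\bar\sigma\rangle\langle\bar\sigma\sigma| .
$$

Direct and crossed letters correspond to the two ground-state branches described in Ref. [11].

Averaging over a gate on sites $i,j$ is an orthogonal projector $\mathcal P_{ij}$. Its range consists of the operators commuting with $U\otimes U$ for every gate $U$. One-site $Z$ rotations are gates, so $\mathcal P_{ij}$ preserves $\mathcal A$. An element of $\mathcal A$ in its range has three properties.

- **(a)** It is invariant under the exchange $\mathcal S_{ij}$ of the two sites in both replicas.
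- **(b)** It has no component with a direct letter at one of the sites and a crossed letter at the other. To see this, take $U=e^{i\theta Z_iZ_j}$. This is the encounter rule of Ref. [8].
- **(c)** With the other letters fixed, its coefficient on two opposite blanks equals its coefficient on two opposite direct letters plus that on two opposite crossed letters. Indeed, where both replicas have zero charge on $\{i,j\}$, the commutant is spanned by the identity and the replica exchange.

Call a density matrix $\omega\in\mathcal A$ *admissible* if it is supported on $\Omega\times\Omega$ and $\mathbb F\omega=\omega$. Both $\rho_u$ and $\lambda_u$ are admissible. For such a state, define

$$
X=\frac{\omega}{\|\omega\|},\qquad R=\ln(D^2\|\omega\|^2),\qquad \mathcal E_{ij}=\|(1-\mathcal P_{ij})X\|^2,\qquad \phi(x,y)=\|\langle x,y|X\|.
$$

Then $0\le R\le 2L\ln2$, and $R$ does not increase under the dynamics. The numbers $|X(w)|^2$ form a probability distribution on words. The ket $(x,y)$ of a random word has distribution $\phi^2$, which is symmetric in $x$ and $y$.

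Let $\mathcal E_B$ be the sum of $\mathcal E_{i,i+1}$ over the bonds of an interval $B$, and let $\mathcal E$ be the sum over all bonds. By (a), $\|X-\mathcal S_{ij}X\|^2\le4\mathcal E_{ij}$. Moving $j$ next to $i$ by adjacent exchanges gives $\mathcal E_{ij}^{1/2}\le2\sum_{i\le k<j}\mathcal E_{k,k+1}^{1/2}$. Hence

$$
\sum_{i<j\in B}\mathcal E_{ij}\le C|B|^3\mathcal E_B.\tag{A1}
$$

### 2. Dissipation

The first lemma is an extensive form of the detectability lemma [12].

**Lemma 1.** For $u\ge2$, $\mathcal E(\omega_u)\le C(R_{u-1}-R_u)$.

*Proof.* Let $e$ be a bond of layer $u-1$, and let $\mathcal C_e$ be the product of the projectors of layer $u$ that overlap it. If $v=\mathcal P_ev$ and $v'=\mathcal C_ev$, then

$$
\|(1-\mathcal P_e)v'\|^2\le\|v'-v\|^2=\|v\|^2-\|v'\|^2 .
$$

Thus $(2-\mathcal P_e)^{1/2}\mathcal C_e\mathcal P_e$ is a contraction. When $e$ runs over every second bond of its layer, these contractions have disjoint supports. Their tensor product gives

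$$
\Big\langle\omega_u,\prod_e(2-\mathcal P_e)\,\omega_u\Big\rangle\le\|\omega_{u-1}\|^2 .
$$

The product equals $2^{\sum_e(1-\mathcal P_e)}$. Jensen's inequality therefore gives $(\ln2)\sum_e\mathcal E_e\le R_{u-1}-R_u$. Add the same bound for the remaining bonds of layer $u-1$. The bonds of layer $u$ contribute zero. ∎

### 3. Domain walls

A *wall* of length $g$ is a direct letter and a crossed letter at distance $g$, in either order, with only blanks between them.

**Lemma 2.** For an admissible state and every $\ell\ge1$,

$$
\sum_w|X(w)|^2\sum_{\text{walls of }w}g^{-2}\le20\,\mathcal E,\qquad H(w\,|\,x,y)\le\ln2+20\ell^2\mathcal E+L/\ell .
$$

*Proof.* Start from a word with a marked wall of length one, and move the right letter of the wall through the blanks that follow it. Let $X_1,X_2,\dots$ be the successive coefficients, and put $X_0=0$. Every word with a marked wall occurs in exactly one such chain. Hardy's inequality gives

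$$
\sum_g|X_g|^2/g^2\le4\sum_g|X_g-X_{g-1}|^2 .
$$

Summed over chains, the squared increments with $g=1$ total at most $\mathcal E$ by (b). The others total at most $4\mathcal E$ by (a). This proves the first bound.

Given $(x,y)$, the word is determined by the type of its first nonblank letter and by which gaps between consecutive nonblank letters are walls. Apply the Gibbs inequality with energy $\ell^2/g^2$ for each wall. The free-energy term is

$$
\sum_{\rm gaps}\ln(1+e^{-\ell^2/g^2})\le\sum_{\rm gaps}g/\ell\le L/\ell ,
$$

which proves the second bound. ∎

### 4. Comparison with two independent ferromagnets

Let $S_{ij}$ exchange two sites in one replica. Let $K_B$ be $|B|/2$ minus the total spin of that replica on $B$. Its eigenvalues are nonnegative integers, and

$$
\sum_{i<j\in B}(1-S_{ij})=K_B(|B|+1-K_B)\ge\tfrac12|B|K_B.\tag{A2}
$$

Bounds on $K_B$ in terms of the energy are familiar from spin-wave theory [13]. Here the dynamics exchanges sites in both replicas together, so an additional argument is needed.

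**Lemma 3.** For an admissible state and either replica, $\langle\phi,K_B\phi\rangle\le C|B|^2\mathcal E_B+C/|B|$.

*Proof.* By (A1) and (A2), it suffices to show that

$$
\sum_{i<j\in B}\|\phi-S_{ij}\phi\|^2\le C\sum_{i<j\in B}\mathcal E_{ij}+C .
$$

Let $S_{ij}$ act on $x$. Kets with $x_i=x_j$ contribute nothing. If $y_i=y_j$, the exchange agrees with $\mathcal S_{ij}$, so these kets contribute at most $4\mathcal E_{ij}$.

Otherwise, $S_{ij}$ pairs a ket $z$ that is blank at $i,j$ with a ket $z'$ that is nonblank at both. Fix compatible letters on the other sites. There is one coefficient $\kappa$ with ket $z$. There are four with ket $z'$: $\alpha$ (both direct), $\beta$ (both crossed), and $\mu_1,\mu_2$ (mixed). Both $|\alpha+\beta|$ and $(|\alpha|^2+|\beta|^2)^{1/2}$ lie within $\min(|\alpha|,|\beta|)$ of $\max(|\alpha|,|\beta|)$. Summing over the other letters, we get

$$
|\phi(z)-\phi(z')|^2\le C\sum\Big[|\kappa-\alpha-\beta|^2+|\mu_1|^2+|\mu_2|^2+\min(|\alpha|,|\beta|)^2\Big].
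$$

By (b) and (c), the first three terms sum over $z$ to at most $C\mathcal E_{ij}$.

Bound the minimum by $|\alpha|$ if $B\setminus\{i,j\}$ has no more direct than crossed letters, and by $|\beta|$ otherwise. Consider a word with $n_d$ direct and $n_c$ crossed letters in $B$. It is used as an $\alpha$ only if $n_d\le n_c+2$, and then for at most $n_d^2\le4+3n_dn_c$ pairs $(i,j)$. The same count holds for $\beta$. Finally, (b) gives $\sum_wn_dn_c|X(w)|^2\le\sum_{i<j\in B}\mathcal E_{ij}$. ∎

## Appendix B: Charge fluctuations and the lower bound

For an integer $1\le\ell\le L$, split the chain into $N=\lfloor L/\ell\rfloor$ intervals $B_j$ with lengths in $[\ell,2\ell]$. Put

$$
M_j=\sum_{i\in B_j}x_i,\qquad \mathcal Q(x)=\sum_jM_j^2/|B_j| .
$$

### 1. One-replica estimates

On diagonal operators of one replica, an averaged gate exchanges its two sites with probability ½. Move site labels along with these exchanges. Call $i$ the *centre* of the gate $(i,i+1)$, and give centres $0$ and $L$ to the idle end sites of even layers.

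The centre of a label performs a reflected simple random walk, and two labels are independent until they enter the same gate. A reflected walk is a folded free walk. Hence two initially adjacent labels fail to meet within $n$ layers with probability at most $C/\sqrt n$. Reversing the exchange at their first meeting interchanges them and affects no other label. Thus composing the $n$-layer permutation with an adjacent transposition changes its law by at most $C/\sqrt n$ in total variation. By time reversal, this holds for composition on either side.

The mean of $x_jx_k$ over distinct pairs in a window of $m\ge2$ sites is at least $-1/(m-1)$. Any pair can be moved to a given bond of the window by $2m$ transpositions. After $n$ layers, from any initial configuration, we therefore have

$$
\mathbb E\,x_ix_{i+1}\ge-\frac1{m-1}-\frac{Cm}{\sqrt n}.\tag{B1}
$$

For $h\in\mathbb R^L$, put $h^{(t)}=h$, and obtain $h^{(u-1)}$ by averaging $h^{(u)}$ on each bond of layer $u$. For such a bond $e=(i,i+1)$, let $\delta_{u,e}=h_i^{(u)}-h_{i+1}^{(u)}$. Then

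$$
\sum_e\delta_{u,e}^2=2\big(\|h^{(u)}\|^2-\|h^{(u-1)}\|^2\big),\qquad
|\delta_{u,e}|\le\frac{C\|h\|_\infty}{\sqrt{t-u+1}},\qquad
\sum_e|\delta_{u,e}|\le\sum_i|h_i-h_{i+1}|.\tag{B2}
$$

The middle bound is the meeting estimate. The last holds because averaging does not increase the variation of $h$.

Put $\zeta_e=(Z_i-Z_{i+1})/2$. The Néel state has zero charge on every bond of the first layer. Along the one-replica process, charge conservation therefore gives

$$
h\cdot x(t)=\sum_{u,e}\delta_{u,e}\,\zeta_e(u).\tag{B3}
$$

### 2. The lower bound in Theorem 1

The terms in (B3) have fresh symmetric signs, so they are orthogonal. Take $h$ to be the indicator of an initial interval. By (B2), each integer $M_1+\dots+M_j$ has second moment at most $C\sqrt t$ under the distribution $\mathbb Ep$. Its entropy is therefore at most $\frac14\ln t+C$.

Given its magnetization, $B_j$ has at most $2^{|B_j|}/\sqrt\ell$ configurations. Since $D\ge2^L/\sqrt{2L}$ and $L\le2N\ell$,

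$$
\ln D-H(\mathbb Ep)\ge(N-1)\Big[\tfrac12\ln\frac\ell{\sqrt t}-C\Big]-\tfrac12\ln(4N).
$$

Choose $\ell=\lceil C'\sqrt t\,\rceil$ so that the bracket is at least one. The right side is then at least $cL/\sqrt t-C$. If this $\ell$ exceeds $L$, the desired bound is trivial.

Now use $\mathbb E[-\ln p_{\rm col}]\le\mathbb EH(p)\le H(\mathbb Ep)$. This proves the first inequality of Theorem 1. The second is Jensen's inequality.

### 3. A two-replica tail bound

**Lemma 4.** For all $t\ge1$ and $1\le\ell\le L$, $\ \operatorname{tr}\big[\rho_t\,e^{0.35(\mathcal Q+\mathcal Q')}\big]\le e^{CL/\ell}$.

The numerical constant matters: Appendix C uses $2\times0.35>\ln2$.

*Proof.* We may assume that $L$ exceeds a fixed constant. We first show that, if $h$ is constant on each $B_j$ and $\|h\|_\infty\le1$, then

$$
\mathbb E\,\langle\Psi(t)|e^{h\cdot Z}|\Psi(t)\rangle^2=\operatorname{tr}\rho_te^{2h\cdot s}\le e^{1.4\|h\|^2+CL/\ell}.\tag{B4}
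$$

*Step 1: a martingale.* Measure all $s_i$ after each averaged layer. They are central in $\mathcal A$, so this leaves $\rho_t$ unchanged and defines a classical process. Let $d_{u,e}$ be the value of $s_i-s_{i+1}=\zeta_e+\zeta'_e$ after layer $u$. As in (B3),

$$
M:=2h\cdot s(t)=\sum_{u,e}\delta_{u,e}d_{u,e}.
$$

Put $V=\sum\delta_{u,e}^2d_{u,e}^2$. By (a), the signs of the $d_{u,e}$ in one layer are independent and symmetric, given the past and their absolute values. Since $\cosh v\le e^{v^2/2}$, we have $\mathbb Ee^{rM-r^2V/2}\le1$ for every $r$, as in Ref. [14]. Take $r=1.02$, let $r'$ be its conjugate exponent, and put $\theta=rr'/2$. Hölder's inequality gives

$$
\mathbb Ee^M\le(\mathbb Ee^{\theta V})^{1/r'}.\tag{B5}
$$

*Step 2: the noise strength.* Where both replicas have zero charge on $e$, the average of $\zeta_e\zeta_e'$ is $(2\mathbb F_e-1)/3\le1/3$, with $\mathbb F_e$ the local replica exchange. Elsewhere it vanishes. Hence

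$$
\mathcal P_e\big((\zeta_e+\zeta_e')^2\big)\le\zeta_e^2+\zeta_e'^2+\tfrac23\zeta_e^2\zeta_e'^2\le\tfrac43(\zeta_e^2+\zeta_e'^2).
$$

Here $\zeta_e^2=(1-Z_iZ_{i+1})/2$ is a one-replica operator. By (B1), we can fix $n$ so that $(\zeta_e+\zeta_e')^2$, evolved backwards through $n$ layers, is at most $1.35$ as an operator.

For gates of one layer spaced by at least $2n+2$, the backward light cones are disjoint, so products factorize. Since $0\le d_{u,e}^2\le4$, for sufficiently small $a_e\ge0$ we obtain

$$
\mathbb E\Big[e^{\sum_ea_ed_{u,e}^2}\,\Big|\,\text{history up to }u-n\Big]\le\prod_e\Big[1+\tfrac{1.35}4(e^{4a_e}-1)\Big]\le e^{1.37\sum_ea_e}.\tag{B6}
$$

*Step 3: summing over gates.* Divide the gates into $n_*=n(2n+2)$ classes, by layer modulo $n$ and position modulo $2n+2$. Set aside the first $n$ layers and a fixed number of final layers. By (B2), these contribute at most $CL/\ell$ to $V$. If enough final layers are set aside, all remaining numbers $n_*\theta\delta_{u,e}^2$ are small enough for (B6).

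Apply Hölder's inequality over the classes and iterate (B6) within each. This yields

$$
\ln\mathbb Ee^{\theta V}\le1.37\,\theta\sum\delta_{u,e}^2+CL/\ell .
$$

Now $\sum\delta_{u,e}^2\le2\|h\|^2$ and $1.02\times1.37<1.4$, so (B5) gives (B4).

*Step 4: Gaussian integration.* Completing the square, and using $|M_j|\le|B_j|$, gives

$$
e^{0.35M_j^2/|B_j|}\le C\sqrt{|B_j|}\int_{-1}^1e^{vM_j-\frac57|B_j|v^2}\,dv .
$$

Multiply over $j$ and take the expectation in $\Psi(t)$. Then apply Minkowski's inequality in $L^2$ over circuits, together with (B4). Since $5/7>0.7$, each block contributes a bounded factor. ∎

## Appendix C: The Nash inequality and the upper bound

Fix an admissible state. Let $(x,y)$ have distribution $\phi^2$, and let $\nu_1$ be the marginal of $x$. Write

$$
\mathcal R_\ell=\ell^2\mathcal E+L/\ell\ \ge1 .
$$

### 1. Mutual information between the replicas

**Lemma 5.** $I(x:y)\le C\mathcal R_\ell$.

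*Proof.* Bisect the chain repeatedly, as evenly as possible, down to single sites. Put $\ell_j=L/2^j$, and let $J$ be the largest index with $\ell_J\ge\ell^{2/3}$. On one replica, define

$$
\mathcal K=\sum_{j=0}^Ja_j\sum_{B\text{ at depth }j}K_B,\qquad a_j=\min\{\ell/\ell_j,(\ell/\ell_j)^3\}.
$$

Lemma 3 and geometric summation give

$$
\langle\phi,\mathcal K\phi\rangle\le C\sum_{j\le J}a_j\big(\ell_j^2\mathcal E+L/\ell_j^2\big)\le C\mathcal R_\ell .
$$

Couple the spins along the tree. Each multiplet contains one vector of zero magnetization. These vectors are labelled by the nonnegative integers $n_B=K_B-K_{B'}-K_{B''}$, where $B',B''$ are the children of $B$. Since $K_B$ is the sum of these integers over its subtree, $n_B$ has coefficient at least $a_{\min(j,J)}$ in $\mathcal K$ when $B$ has depth $j$.

With $\psi(v)=-\ln(1-e^{-v})$, the trace over $\mathbb C^\Omega$ therefore satisfies

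$$
\ln\operatorname{tr}e^{-\mathcal K}\le\sum_{j\le J}2^j\psi(a_j)+L\psi(a_J)\le CL/\ell .
$$

Here we used $2^j=(L/\ell)(\ell/\ell_j)$ and $a_J\ge\ell^{1/3}/8$.

We finish with the argument of Ref. [15]. Put $k(x)=\langle x|e^{-\mathcal K}|x\rangle$ and $Y=\ln[\phi^2/(k\otimes k)]$, treating zeros of $\phi$ by continuity. The Golden–Thompson inequality gives

$$
\langle\phi,(Y-\mathcal K-\mathcal K')\phi\rangle\le\ln\operatorname{tr}e^{Y-\mathcal K-\mathcal K'}\le\ln\operatorname{tr}\big(e^Ye^{-\mathcal K-\mathcal K'}\big)=0 .
$$

Mutual information is at most the relative entropy to any product distribution. Choosing the normalized $k\otimes k$ gives $I(x:y)\le2\langle\phi,\mathcal K\phi\rangle+2\ln\operatorname{tr}e^{-\mathcal K}$. ∎

### 2. Entropy of one replica

We use Yau's logarithmic Sobolev inequality [16]. Let $\pi_B$ be uniform on the configurations of an interval $B$ with a fixed magnetization. Every distribution $\mu$ on that set satisfies

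$$
H(\mu\|\pi_B)\le C|B|^2\sum_{(i,i+1)\subset B}\|\sqrt\mu-S_{i,i+1}\sqrt\mu\|^2,
$$

with $C$ independent of $B$ and of the magnetization.

**Lemma 6.** $H(\nu_1\|\pi)\le0.7\,\mathbb E_{\nu_1}\mathcal Q+C\mathcal R_\ell$.

*Proof.* By the triangle inequality, $\|\sqrt{\nu_1}-S_{ij}\sqrt{\nu_1}\|\le\|X-\mathcal S_{ij}X\|$. Hence the distribution inside an interval $B$, conditioned on the outside, has mean relative entropy at most $C|B|^2\mathcal E_B$ to the uniform one.

A block of length $b$ and magnetization $M$ has at least $2^{\,b-M^2/b}/\sqrt{2b}$ configurations. The chain rule gives

$$
H(x\,|\,M_1,\dots,M_N)\ge\sum_jH(x_{B_j}|x_{B_j^c})\ge(L-\mathbb E_{\nu_1}\mathcal Q)\ln2-\tfrac N2\ln\ell-C\mathcal R_\ell .
$$

Next take $B=B_j\cup B_{j+1}$, and let $\mathcal Q_B$ be the contribution of these two blocks to $\mathcal Q$. Let $p_*$ be the largest probability of a value of $M_j$ under $\pi_B$. If $|M_j+M_{j+1}|\le|B|/2$, Stirling's formula gives $p_*\le C/\sqrt\ell$. Otherwise $\mathcal Q_B\ge\ell/2$. In both cases,

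$$
-\ln p_*\ge\tfrac12\ln\ell-0.003\,\mathcal Q_B-C .
$$

By data processing, $H(M_j|x_{B^c})\ge\mathbb E_{\nu_1}[-\ln p_*]-C\ell^2\mathcal E_B$. Since $x_{B^c}$ determines $M_1,\dots,M_{j-1}$, summing over $j<N$ gives

$$
H(M_1,\dots,M_N)\ge\tfrac{N-1}2\ln\ell-0.006\,\mathbb E_{\nu_1}\mathcal Q-C\mathcal R_\ell .
$$

Add the two entropy bounds. The lemma follows from $\ln D\le L\ln2-\frac12\ln L$ and $\ln2+0.006<0.7$. ∎

### 3. Proof of Eq. (2) and of the upper bound

Let $\nu=X^2$, which is a density matrix. Since $\ln\nu=2\ln\omega-\ln\|\omega\|^2$ on its support,

$$
R=2\ln D-H(\nu)-2H(\nu\|\omega).
$$

The vectorization of $X$ purifies $\nu$. Measuring both halves in the computational basis produces the ket and the bra of $w$, which have the same distribution. Holevo's bound gives $H(\nu)\ge H(x,y)-H(w|x,y)$. Moreover, $2\ln D-H(x,y)=I(x:y)+2H(\nu_1\|\pi)$. Lemmas 2 and 5 now imply

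$$
R\le C\mathcal R_\ell+2\big[H(\nu_1\|\pi)-H(\nu\|\omega)\big].\tag{C1}
$$

For $\omega=\rho_u$, the entropy variational inequality and Lemma 4 give $H(\nu\|\omega)\ge0.7\,\mathbb E_{\nu_1}\mathcal Q-CL/\ell$. By Lemma 6, the bracket in (C1) is at most $C\mathcal R_\ell$.

For $\omega=\lambda_u$, the initial one-replica density relative to $\pi$ is $D[d(x_A)+1]/\mathcal N_A$. It equals one if $L_A=L$. Otherwise it is at most $C\sqrt{L/(L-L_A)}$, because $\mathcal N_A\ge D^22^{-L_A}$. Random exchanges preserve this bound. By data processing, the bracket is at most a constant.

In both cases $R\le C\mathcal R_\ell$, and Lemma 1 gives Eq. (2).

Let $C_1\ge1$ be the constant in Eq. (2). For $4C_1\le u\le L^2$, choose $\ell=\lfloor\sqrt{u/(4C_1)}\rfloor$. Then

$$
(1+u/4)R_u\le(u/4)R_{u-1}+C_2L/\sqrt u .
$$

Since $\sqrt{u/(u-1)}\le1+2/u$, the bound $R_u\le C_3L/\sqrt u$ follows by induction whenever $C_3\ge2C_2$ is large enough to cover the initial steps. Monotonicity handles $u>L^2$. Thus

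$$
R_u\le C(1+L/\sqrt u)\qquad(u\ge1).\tag{C2}
$$

Apply Cauchy–Schwarz to Eq. (1) with $t_1,t_2\ge t/3$. The case $t=1$ is trivial. This completes the proof of Theorem 1. ∎

## Appendix D: The diffusive scaling limit

Define the modes

$$
\xi_m(x)=\sqrt{2/L}\,\sum_i\cos(\pi mi/L)\,x_i,\qquad m\ge1 .
$$

Under $\pi$ they converge, with all moments, to independent standard Gaussians. Denote this limit law by $\gamma$. It is white noise on $[0,1]$ conditioned to have zero integral.

### 1. Gaussian fluctuations

Ornstein–Uhlenbeck limits are classical for the exclusion process [17]. We need the joint limit of two interacting replicas.

**Lemma 7.** Let $\omega=\rho$ or $\lambda$, and let $t/L^2\to\tau>0$. Suppose that the modes of the two replicas converge in law to $(\xi^0,\xi'^0)$ under $\omega_0$. Then under $\omega_t$ they converge to

$$
\sqrt{q_m}\,\xi^0_m+\sqrt{1-q_m}\,\eta_m,\qquad \sqrt{q_m}\,\xi'^0_m+\sqrt{1-q_m}\,\eta'_m,
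$$

where all $\eta_m,\eta_m'$ are fresh independent standard Gaussians.

*Proof.* Let $c_i$ be the centre of site $i$ in a layer of given parity. Averaging the vector $\cos(\pi mc_i/L)$ over a layer of the other parity gives $\cos(\pi m/L)$ times the corresponding vector for that parity. This also holds at the two ends. Note that $\cos^t(\pi m/L)\to\sqrt{q_m}$.

Let $h,h'$ be $L^{-1/2}$ times fixed finite combinations of these vectors, evolved as in Appendix B. All $\delta_{u,e}$ and $\delta'_{u,e}$ are $O(L^{-3/2})$. Put

$$
O_u=e^{ih^{(u)}\cdot Z+ih'^{(u)}\cdot Z'},\qquad Y_e=\delta_{u,e}\zeta_e+\delta'_{u,e}\zeta'_e .
$$

Since $\mathcal P_e(Y_e)=0$, layer $u$ maps $O_u$ to

$$
O_{u-1}\prod_e\mathcal P_e(e^{iY_e})=O_{u-1}\big[1-\tfrac12V_u+O(L^{-7/2})\big],\qquad V_u=\sum_e\mathcal P_e(Y_e^2),
$$

with the error in operator norm. By (B2), the normalized trace $v_u$ of $V_u$ is the increment of $\|h^{(u)}\|^2+\|h'^{(u)}\|^2$ from $u-1$ to $u$.

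The terms of $V_u$ act on disjoint bonds and are $O(L^{-3})$. By Hoeffding's inequality, the spectral projector onto $|V_u-v_u|>\varepsilon L^{-2}$ has trace at most $2\cdot4^Le^{-c\varepsilon^2L}$. By Cauchy–Schwarz and (C2), its probability in $\omega_{u-1}$ tends to zero uniformly for $u>L$. Hence

$$
\operatorname{tr}\omega_uO_u=e^{-v_u/2}\operatorname{tr}\omega_{u-1}O_{u-1}+o(L^{-2})\qquad(u>L).
$$

For $u\le L$ the error is $O(L^{-2})$. The total error is $o(1)$, and telescoping gives the claimed characteristic function. ∎

### 2. Reduction to finitely many variables

Let $\Pi_J$ be the orthogonal projector in $L^2(\pi\otimes\pi)$ onto polynomials in the magnetizations of the $2^J$ blocks at depth $J$ of the tree, of degree at most $J$ in each replica.

**Lemma 8.** Consider admissible states with $R=O(1)$ and $\mathcal E=O(L^{-2})$. Let $F(x,y)=D^2\langle x,y|\omega|x,y\rangle$, also viewed as a diagonal operator. Then

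$$
D\,\|\omega-D^{-2}F(1+\mathbb F)\|\to0,\qquad \lim_{J\to\infty}\limsup_{L\to\infty}\|F-\Pi_JF\|_{L^2(\pi\otimes\pi)}=0 .
$$

The set $x=y$ makes a vanishing contribution to the norm of $F$.

*Proof.* The functions on $\Omega$ with $K_{[1,L]}\le J$ are the polynomials of degree at most $J$; see, e.g., Ref. [18]. Those with $K_B=0$ are the functions symmetric on $B$. Thus $1-\Pi_J$ is bounded by the sum over both replicas of $K_{[1,L]}/J+\sum_{B\text{ at depth }J}K_B$. Lemma 3 gives

$$
\limsup_L\|\phi-\Pi_J\phi\|^2\le C/J.\tag{D1}
$$

For fixed $J$, the normalized block magnetizations have a Gaussian limit with convergent moments. After one block is omitted, this Gaussian is nondegenerate. The $L^4$ and $L^2$ norms are therefore uniformly equivalent on the range of $\Pi_J$. Together with (D1), this shows that events of vanishing $\pi\otimes\pi$ probability have vanishing $\phi^2$ probability.

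One such event is that $x$ and $y$ agree on some interval of length $\lfloor\sqrt L\rfloor$. This disposes of long walls and of entirely blank words. By Lemma 2, walls of length at most $\sqrt L+1$ have probability $O(L\mathcal E)=o(1)$.

The remaining words have only direct or only crossed nonblank letters. Their coefficients are $\langle x,y|X|x,y\rangle$ and $\langle x,y|X|y,x\rangle$, which are equal because $X\mathbb F=X$. Since $D\|\omega\|$ is bounded, the first claim follows. It also follows that $\phi$ is within $o(1)$ of $\sqrt2$ times the diagonal of $X$. So (D1) gives the second claim. ∎

### 3. The averaged purities

By Lemma 1 and (C2), the sum of $\mathcal E(\rho_u)+\mathcal E(\lambda_{t-u})$ over $t/3\le u\le2t/3$ is bounded. We can therefore choose $t=t_1+t_2$ in this range so that both states satisfy Lemma 8. Pass to a subsequence with $t_i/L^2\to\tau_i$. The right side of Eq. (1) equals

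$$
\mathbb E_{\pi\otimes\pi}[F_\lambda F_\rho]+o(1).
$$

The initial laws needed in Lemma 7 are as follows. For $\rho_0$, both fields vanish. For $\lambda_0$ with $L_A=L$, the fields coincide and have law $\gamma$. For $a<1$, the local central limit theorem gives two white noises that agree on $[0,a]$, are independent on $(a,1]$, and are conditioned to have zero integrals.

The limits in Lemma 7 have densities $F^\infty_\rho,F^\infty_\lambda\in L^2(\gamma\otimes\gamma)$, because the norms of $F_\rho,F_\lambda$ are bounded. In particular, $F^\infty_\rho=f_{\tau_1}\otimes f_{\tau_1}$. The same bounds and Cauchy–Schwarz give $\mathbb E_{\pi\otimes\pi}[F\,(h\cdot x)^2]\le C\|h\|^2$. Convergence in law therefore extends from cosine modes to block magnetizations. Cauchy–Schwarz also makes polynomials in those variables uniformly integrable.

For fixed $J$, the inner product of $\Pi_JF_\lambda$ and $\Pi_JF_\rho$ thus converges to its Gaussian counterpart. Polynomials in dyadic block variables are dense in $L^2(\gamma\otimes\gamma)$. Letting $J\to\infty$ and using Lemma 8, we obtain

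$$
\frac{\mathbb EP_{A,\rm diag}}{P^{\rm Haar}_{A,\rm diag}}\longrightarrow\mathbb E_{\gamma\otimes\gamma}[F^\infty_\lambda F^\infty_\rho]=\mathbb E\big[f_\tau(\xi^0)f_\tau(\xi'^0)\big].\tag{D2}
$$

Here $(\xi^0,\xi'^0)$ has the limiting law of $\lambda_0$. The equality holds because the Ornstein–Uhlenbeck evolution is reversible and maps $f_{\tau_1}$ to $f_\tau$ in time $\tau_2$. The limit does not depend on the subsequence.

For $L_A=L$, the limit is $\mathbb E_\gamma f_\tau^2=\prod_m(1-q_m^2)^{-1/2}=2^{\Phi(\tau)}$. This is the annealed part of Theorem 2.

For $a<1$, the restriction of the Gaussian law $f_\tau\gamma$ to $[0,a]$ has covariance $1-G_{a,\tau}$. Let $g_\tau$ be its density relative to white noise, with $g_\infty$ corresponding to $\gamma$. The common part of $(\xi^0,\xi'^0)$ has density proportional to $g_\infty^2$. Given that part, the two fields are independent and the conditional mean of $f_\tau$ is $g_\tau/g_\infty$. So (D2) equals $\int g_\tau^2/\int g_\infty^2$. Gaussian integration gives

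$$
\int g_\tau^2=\det(1-G_{a,\tau}^2)^{-1/2},\qquad \int g_\infty^2=(1-a^2)^{-1/2}.
$$

This proves Theorem 3. ∎

### 4. Individual circuits

We prove a lower bound in probability that matches the mean. Fix $\varepsilon>0$. Truncate the product $f_\tau$ to a function $\varphi$ of finitely many modes with $\mathbb E_\gamma\varphi^2\ge2^{\Phi(\tau)}-\varepsilon$. This function is bounded and Lipschitz, and $\mathbb E_\gamma[f_\tau\varphi]=\mathbb E_\gamma\varphi^2$. The two replicas of $\rho_t$ are asymptotically independent by Lemma 7. Computing the mean and variance therefore gives

$$
\sum_xp_x\varphi(\xi(x))\to\mathbb E_\gamma\varphi^2\quad\text{in probability}.\tag{D3}
$$

Choose a large integer $b$, then a large even integer $n$, then a small $\eta>0$, and finally let $L\to\infty$. Below, $\approx$ and $\gtrsim$ allow additive errors that can be made arbitrarily small in probability by choosing the parameters in this order.

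*Isolating a window.* Mark of order $L/b$ disjoint, nonadjacent windows of $b$ sites. With probability tending to one, some window has all its boundary gates in the last $n$ layers within $\eta$ of the identity. Select the first such window. The selection does not depend on the gates inside it.

Replace those boundary gates by identities, and call the new probabilities $\tilde p$. The two output states differ by a unitary on $O(b+n)$ sites that is within $2n\eta$ of the identity. Their relative distance in $\ell^4$ is at most $C_{b,n}\eta$. Since $Dp_{\rm col}$ has bounded mean, $\|D\tilde p-Dp\|_{L^2(\pi)}\approx0$.

In the modified circuit, the last $n$ layers apply an independent unitary $U$ to the window. Two-qubit $U(1)$ gates on a chain generate a group containing $SU(d)$ on each charge sector of dimension $d$ [19]. Convolution powers of a measure on a compact group converge to Haar measure if the support contains the identity and generates the group [20]. Therefore, for $d\ge2$ and $n\to\infty$, $U$ sends any unit vector of the sector to an asymptotically uniform unit vector. By compactness, the convergence is uniform in the initial vector.

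*Averaging over the window.* A *fibre* is the set of configurations with given values outside the window. Each fibre has either one element or at least $b$ elements. The singletons have total $\pi$ measure at most $2^{1-b}$. Let $r(x)$ be the mean of $D\tilde p$ on the fibre of $x$, but set $r=0$ on singletons. The function $r$ does not depend on $U$.

The rescaled squared coordinates of a uniform unit vector in high dimension have an approximately exponential empirical distribution, with second moment close to two. Condition on everything except $U$, and apply Markov's inequality to the weighted sum of the errors over fibres. For a fixed bounded Lipschitz function $\Theta$, this gives

$$
Dp_{\rm col}\gtrsim2\,\mathbb E_\pi r^2,\qquad \mathbb E_\pi\Theta(Dp)\approx\mathbb E_\pi\mathbb E_W\Theta(rW).\tag{D4}
$$

In the second relation, large values of $r$ are negligible because $\mathbb E_\pi r\le1$.

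The function $\varphi$ varies by $O(b/\sqrt L)$ on a fibre. By Cauchy–Schwarz, the singletons carry negligible $\tilde p$ weight. Hence (D3) gives $\mathbb E_\pi[r\varphi]\approx\mathbb E_\pi\varphi^2$, and

$$
Dp_{\rm col}\gtrsim2\big(2^{\Phi(\tau)}-\varepsilon\big)+2\,\mathbb E_\pi(r-\varphi)^2.\tag{D5}
$$

*Conclusion.* We know that $\mathbb E[Dp_{\rm col}]\to2\cdot2^{\Phi(\tau)}$. Since $\varepsilon$ is arbitrary, (D5) forces convergence to this value in $L^1$. Also $Dp_{\rm col}\ge1$, and the logarithm is Lipschitz on $[1,\infty)$. This proves part 1 of Theorem 2.

Substituting this limit back into (D5) gives $\mathbb E_\pi(r-\varphi)^2\lesssim\varepsilon$. Together with (D4) and $\mathbb E_\gamma(f_\tau-\varphi)^2\le\varepsilon$, this proves part 2.

The bounded second moments extend that convergence to the functions $v^k$ with $0<k<2$ and to $v\ln v$. Part 3 follows from $\mathbb EW^k=\Gamma(k+1)$ and

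$$
\mathbb E_\gamma f_\tau^k=\prod_m(1-q_m)^{-(k-1)/2}\big(1+(k-1)q_m\big)^{-1/2}.\qquad∎
$$

## Appendix E: The dimer fragment

A four-site gate mixes only $|{+1},{-1},{-1},{+1}\rangle$ and $|{-1},{+1},{+1},{-1}\rangle$. It multiplies every other basis state by an independent phase. Treat each dimer as a qubit, so that the initial state becomes the Néel state on $L/2$ qubits.

Layers 1 and 3 act on pairs of dimers exactly as the gates of Sec. III A. In layers 2 and 4, the middle two sites of each gate form a dimer and carry opposite spins. These gates are therefore diagonal, and they depend on three consecutive dimers. The model is the $U(1)$ circuit with a diagonal layer inserted after each ordinary layer.

Averaged diagonal gates are commuting orthogonal projectors. They preserve admissibility, fix all diagonal operators, and fix every operator $F(1+\mathbb F)$ with $F$ diagonal. Group each diagonal layer with the ordinary layer that follows it in the direction of evolution. The proofs then change in only three places.

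1. In Lemma 1, $\mathcal C_e$ becomes the product of the two layers of projectors in the forward light cone of $e$. Now $\|v'-v\|^2\le2(\|v\|^2-\|v'\|^2)$. Replace $2-\mathcal P_e$ by $1+\frac12(1-\mathcal P_e)$, and use a larger, still bounded, number of classes of bonds.
2. The light cones in Lemma 4 and in Appendix D4 widen by a constant factor. The boundary gates of a window include the diagonal gates that cross its boundary, and the windows are spaced accordingly.
3. One averaged diagonal layer appears between $\lambda_{t_2}$ and $\rho_{t_1}$ in Eq. (1). It is a contraction and fixes the approximation in Lemma 8, so it changes neither the upper bound nor the limit.

This proves Theorem 4. ∎
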